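\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Sharp bounds for covering with large cliques in many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n_r(k)$ be the least order of an $r$-edge-coloured complete graph in which every vertex lies in a monochromatic $K_k$ of every colour. Bitonti, Hogan and Walker Mackay proved that $n_2(k)=4k-4$, and conjectured that $n_r(k)=2r(k-1)$ whenever $k$ is large in terms of $r$. We show that this fails for every $r\geq 3$. We prove that $n_r(k)\geq r(2k-r)$ for large $k$, and that this bound is attained for $r=3$, for $r=4$, and for infinitely many $k$ whenever $r-1$ is a prime power. For general $r$ and large $k$ we obtain $n_r(k)=2rk-r^2+o(r^2)$.
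\end{abstract}

\section{Introduction}

Suppose that the edges of a complete graph are coloured red, blue and green, and that every vertex belongs to a red $K_k$, a blue $K_k$ and a green $K_k$. How few vertices can there be? The three cliques through a vertex have nothing else in common, so there are at least $3k-2$.

About twice this number is enough. Take a red clique, a blue clique and a green clique, disjoint and each of size $2k-2$. Split the edges between any two of them into two $(k-1)$-regular bipartite graphs, and give these the colours of the two cliques. A vertex of the blue clique now has $k-1$ red neighbours in the red clique, and with them it forms a red $K_k$. The other cases are the same, so $6k-6$ vertices suffice.

This example looks hard to improve, because every edge between two of the cliques is needed. However, each such edge is needed by only one of its endpoints, and one might hope to make some edges serve both.

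In general, call an $r$-colouring of the edges of $K_n$ \emph{$k$-enabling} if every vertex lies in a monochromatic $K_k$ of each of the $r$ colours, and let $n_r(k)$ be the least $n$ for which there is such a colouring. The case $r=2$, which concerns cliques and independent sets in a graph, was introduced by Feige and Pauzner \cite{FP}. They showed that $n_2(k)=(4-o(1))k$ and conjectured that $n_2(k)=4k-4$. Bitonti, Hogan and Walker Mackay \cite{BHW} proved this conjecture and began the study of the problem for more colours. The construction above is theirs, and for general $r$ it gives
\begin{equation}\label{old}
n_r(k)\leq 2r(k-1).
\end{equation}
They also obtained lower bounds, and they used affine planes to show that (\ref{old}) is not sharp for infinitely many pairs with $r=k+1$. For a fixed number of colours, they proposed that it is sharp \cite[Conjecture 1.4]{BHW}.

\begin{conjecture}
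For every $r$ there is $k_0$ such that $n_r(k)=2r(k-1)$ for all $k\geq k_0$.
\end{conjecture}

\subsection{Our results}

We disprove the conjecture for every $r\geq 3$ and find the formula that should replace it. It agrees with $4k-4$ when $r=2$, but its second term is quadratic in $r$.

\begin{theorem}\label{main}
Let $r\geq 3$, let $q$ be the least prime power with $q\geq r$, and let $k$ be sufficiently large in terms of $r$. Then
\[
r(2k-r)\leq n_r(k)\leq r(2k-r)+r(q-r+2).
\]
Moreover, $n_r(k)=r(2k-r)$ if $r\in\{3,4\}$, or if $r-1$ is a prime power and $k\equiv 1\pmod{r-2}$.
\end{theorem}

For $r\geq 5$, Bertrand's postulate gives a prime strictly between $r-1$ and $2r-4$. Hence $q\leq 2r-5$, and the upper bound is at most $r(2k-3)$. Together with the exact values for $r=3$ and $r=4$, this gives the following.

\begin{corollary}
For every $r\geq 3$ and all sufficiently large $k$, we have $n_r(k)<2r(k-1)$.
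\end{corollary}

The prime number theorem implies that $q=(1+o(1))r$, so we also obtain the size of the discrepancy.

\begin{corollary}
If $k$ is sufficiently large in terms of $r$, then $n_r(k)=2rk-(1+o(1))r^2$, where $o(1)$ tends to zero as $r\to\infty$.
\end{corollary}

The table shows the first few cases, for large $k$.

\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
& Conjectured value & New upper bound & New lower bound\\
\hline\hline
$r=3$ & $6k-6$ & $6k-9$ & $6k-9$\\ \hline
$r=4$ & $8k-8$ & $8k-16$ & $8k-16$\\ \hline
$r=5$, $k\equiv 1 \pmod 3$ & $10k-10$ & $10k-25$ & $10k-25$\\ \hline
$r=6$, $k\equiv 1 \pmod 4$ & $12k-12$ & $12k-36$ & $12k-36$\\ \hline
$r=7$ & $14k-14$ & $14k-35$ & $14k-49$\\ \hline
\end{tabular}
\end{center}

We do not determine $n_r(k)$ exactly for all $r$. Our extremal examples for $r\geq 5$ come from affine planes of order $r-1$, and it would be interesting to know whether the equality $n_r(k)=r(2k-r)$ for large $k$ forces such a plane to exist.

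\subsection{An overview of the argument}

Both bounds are easiest to see when $r=3$, where the answer is $6k-9$.

For the construction, let $V_1,V_2,V_3$ be three copies of $\mathbb Z_{2k-3}$, and give every edge inside $V_i$ colour $i$. Now let $x\in V_j$ and $y\in V_i$ with $i\neq j$. If $y-x\in\{1,\dots,k-2\}$, give $xy$ colour $i$. This colours all the remaining edges except those that join two copies of the same residue, and each of these gets the colour that belongs to neither of its two parts. For any residue $x$, the two copies of $x$ outside $V_i$ and the elements $x+1,\dots,x+k-2$ of $V_i$ form a $K_k$ of colour $i$. So the colouring is $k$-enabling. The saving comes from the three perfect matchings, whose edges are used by both of their endpoints. For general $r$ we replace each triple of equal residues by a copy of a small design, which lets a clique of colour $i$ take one vertex from every other part.

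For the lower bound, we first show that any colouring with at most $6k$ vertices resembles this one. It has three parts of size about $2k$, and the cliques of colour $i$ lie almost entirely in $V_i$. Call a vertex of such a clique \emph{foreign} if it is not in $V_i$. Suppose for the moment that all the parts have size $m$, and that each clique of colour $i$ through a vertex outside $V_i$ has $F$ foreign vertices, in different parts. Consider the edges between two parts. The cliques in the colours of those parts use $2(k-F)m$ of them, and the cliques in the third colour use another $(F-1)m$. Therefore $m\geq 2k-F-1$, and since $F\leq 2$ we get $m\geq 2k-3$.

It is not true in general that foreign vertices lie in different parts, but we can prove an averaged version of the bound on $F$. A typical vertex of $V_j$ belongs to about half of the relevant cliques of colour $j$, while two cliques of different colours share at most one vertex. So foreign vertices use up a limited supply of intersections.

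The difficulty is that there may be $o(k)$ vertices that are not typical of any part, whereas we need an exact bound. Such a vertex can be useful to all $r$ parts at once, while a typical vertex is useful to only $r-1$. We prove an inequality showing that it then uses up enough intersections to cancel this advantage.

In Section \ref{construction} we give the construction and state the lower bound. Section \ref{lowerproof} deduces the lower bound from two lemmas, which are proved in Section \ref{aux}. The appendix contains a separate construction for four colours.

\section{The precise construction and the main result}\label{construction}

\begin{remark}
From now on $r\geq 3$ is fixed, and the colours are the elements of $[r]=\{1,\dots,r\}$. All asymptotic notation refers to the limit $k\to\infty$, and is uniform over the colouring and over any vertices involved.
\end{remark}

The designs we need are a packing version of the frames of design theory (see \cite{FMY}).

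\begin{definition}
A \emph{frame of width $h$} consists of disjoint sets $X_1,\dots,X_r$ of size $h$ and, for each $i\in[r]$, a partition of $\bigcup_{j\neq i}X_j$ into \emph{blocks of colour $i$}, with the following properties.
\begin{enumerate}
\item[(i)] Every block of colour $i$ has exactly one point in each $X_j$ with $j\neq i$.
\item[(ii)] Two blocks of different colours have at most one point in common.
\end{enumerate}
\end{definition}

The next lemma records two standard examples.

\begin{lemma}\label{frames}
Let $q$ be a prime power. If $q\geq r-1$, then there is a frame of width $q-1$. If $q\geq r$, then there is also a frame of width $q$.
\end{lemma}

\begin{proof}
For the first statement, choose $r$ of the $q+1$ lines through the origin of $\mathbb F_q^2$, say $L_1,\dots,L_r$, and set $X_j=L_j\setminus\{0\}$. The blocks of colour $i$ are the intersections of $\bigcup_{j\neq i}X_j$ with the other $q-1$ lines parallel to $L_i$.

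For the second, choose distinct $a_1,\dots,a_r\in\mathbb F_q$ and set $X_j=\{a_j\}\times\mathbb F_q$. The blocks of colour $i$ are the intersections of $\bigcup_{j\neq i}X_j$ with the lines of slope $a_i$.

In both cases, (i) and (ii) hold because non-parallel lines meet in exactly one point.
\end{proof}

\begin{lemma}\label{build}
Suppose that there are frames of positive widths $h_1,\dots,h_p$ and $h$, where $p\geq 1$, each $h_t$ is at most $h$, and $h_1+\dots+h_p=k-r+1$. Then $n_r(k)\leq r(2k-2r+2+h)$.
\end{lemma}

\begin{proof}
Put $c=k-r+1$. Give the residues $1,2,\dots,2p+1$ modulo $2p+1$ the weights
\[
h_1,\dots,h_p,\ h,\ h_1,\dots,h_p,
\]
in that order. Write $t\to t'$ if $t'-t\in\{1,\dots,p\}$. This defines a tournament. The out-neighbours of $t$ have total weight $c-h_t+h$ if $1\leq t\leq p$, and total weight $c$ otherwise. In either case the total is at least $c$.

For each residue $t$, take a frame $X_1^t,\dots,X_r^t$ whose width is the weight of $t$. Let these frames be disjoint, and let $V_i=\bigcup_t X_i^t$. Then $|V_i|=2c+h$, so the number of vertices is as claimed. Colour the edges as follows.
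\begin{enumerate}
\item An edge inside $V_i$ has colour $i$.
\item If $t\to t'$ and $i\neq j$, then an edge between $X_j^t$ and $X_i^{t'}$ has colour $i$.
\item An edge inside a block of colour $i$ has colour $i$.
\end{enumerate}
The three rules apply to disjoint sets of edges, and the third is unambiguous by (ii). Any remaining edges are coloured arbitrarily.

If $B$ is a block of colour $i$ in the $t$th frame, then
\[
B\cup\bigcup_{t':\,t\to t'}X_i^{t'}
\]
is a clique of colour $i$ with at least $(r-1)+c=k$ vertices. Each vertex outside $V_i$ lies in one of these cliques, since it lies in a block of colour $i$. So does each vertex of $V_i$, since every residue has an in-neighbour. Thus, the colouring is $k$-enabling.
\end{proof}

The upper bounds in Theorem \ref{main} now follow. If $q\geq r$ is a prime power, then every sufficiently large integer is a sum of terms equal to $q-1$ or $q$. We may therefore apply Lemma \ref{build} with $h=q$, and we obtain the bound
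\[
r(2k-2r+2+q)=r(2k-r)+r(q-r+2).
\]
If $r-1$ is a prime power and $k\equiv 1\pmod{r-2}$, then $k-r+1$ is a multiple of $r-2$. In that case we can take all the widths to be $r-2$, which gives $r(2k-r)$. This covers $r=3$ for all large $k$. The case $r=4$ is Lemma \ref{four} in the appendix.

What remains of Theorem \ref{main} is the following statement, which is our main result.

\begin{theorem}\label{lower}
If $k$ is sufficiently large in terms of $r$, then every $k$-enabling $r$-colouring has at least $r(2k-r)$ vertices.
\end{theorem}

\section{The proof of Theorem \ref{lower}}\label{lowerproof}

Fix a $k$-enabling colouring with vertex set $V$ of size $n$. We may assume that $n\leq 2rk$. For each $v\in V$ and $i\in[r]$, choose a clique $C_i(v)$ of colour $i$ that has exactly $k$ vertices and contains $v$. We shall repeatedly use the fact that
\begin{equation}\label{meet}
|C_i(v)\cap C_j(w)|\leq 1\qquad\text{whenever } i\neq j.
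\end{equation}

Given disjoint non-empty sets $V_1,\dots,V_r\subset V$, define the \emph{profile} of a vertex $u\in V$ to be the array $y(u)=(y_{il}(u))_{i\neq l}$, where
\[
y_{il}(u)=\frac{|\{v\in V_l: u\in C_i(v)\}|}{|V_l|}.
\]
Note that $\sum_u y_{il}(u)=k$.

Let $P$ be the polytope of non-negative arrays $y=(y_{il})_{i\neq l}$ such that $\sum_{i\neq l}y_{il}\leq 1/2$ for each $l$. Let $e^j\in P$ be the array whose $(j,l)$ entry is $1/2$ for every $l\neq j$ and whose other entries are zero. In the examples of Section \ref{construction}, the vertices of $V_j$ have profiles close to $e^j$. Distances between arrays are measured in the maximum norm. Set $\epsilon=1/(7r^2)$.

The first lemma we need describes the approximate structure of the colouring.

\begin{lemma}\label{structure}
There is a partition $V=V_1\cup\dots\cup V_r\cup Z$ with $|V_j|=(2+o(1))k$ for each $j$, such that the profiles with respect to $V_1,\dots,V_r$ have the following properties.
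\begin{enumerate}
\item[(a)] Every profile is within $o(1)$ of $P$.
\item[(b)] If $u\in V_j$, then $\|y(u)-e^j\|\leq\epsilon+o(1)$.
\item[(c)] If $u\in Z$, then $\|y(u)-e^j\|\geq\epsilon-o(1)$ for every $j$.
\end{enumerate}
\end{lemma}

The second will handle the vertices of $Z$. For an array $y$ and distinct $i,j\in[r]$, define
\[
s_{ij}(y)=y_{ij}+\sum_{l\neq i}y_{il},\qquad
Q(y)=\frac 2r\sum_{i<j}s_{ij}(y)s_{ji}(y),\qquad
g(y)=2\sum_{i\neq l}y_{il}-(r-1),
\]
where the last sum is over all the entries of $y$. Informally, $g$ is the advantage of an atypical vertex over a typical one, and $Q$ measures the intersections that it uses up.

\begin{lemma}\label{polytope}
There is $\theta>0$, depending only on $r$, such that
\[
g(y)+\theta\leq(1+\epsilon)Q(y)
\]
for every $y\in P$ that has distance at least $\epsilon/2$ from each of $e^1,\dots,e^r$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{lower}]
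Take the partition given by Lemma \ref{structure}. Write $m_j=|V_j|$ and $M=\sum_j m_j=n-|Z|$, and abbreviate $s_{ij}(y(u))$ and $Q(y(u))$ to $s_{ij}(u)$ and $Q(u)$.

\medskip\noindent\emph{Claim 1.} $\sum_{u\in V}Q(u)\leq r^2(r-1)$.

\medskip\noindent\emph{Proof of Claim 1.}
Fix distinct $i$ and $j$. Choose $l\in[r]$ uniformly at random, replace it by $j$ if it is equal to $i$, and choose $v$ uniformly from $V_l$. Then $\mathbb P[u\in C_i(v)]=s_{ij}(u)/r$ for every $u$. Independently, choose $w$ in the same way but with $i$ and $j$ interchanged. By (\ref{meet}),
\[
\sum_u s_{ij}(u)s_{ji}(u)=r^2\,\mathbb E|C_i(v)\cap C_j(w)|\leq r^2.
\]
Summing over the $\binom r2$ pairs proves the claim.

\medskip
Next we count the edges between the parts. For distinct $j$ and $l$, let
\[
F_{jl}=\sum_{u\notin V_j}y_{jl}(u),\qquad
T_{jl}=\sum_{u\in V_j}\ \sum_{i\neq j,l}y_{il}(u),
\]
and let $F=\sum_{j\neq l}F_{jl}$. Here and below, $\sum_{j\neq l}$ is a sum over ordered pairs when neither index is fixed. A term $y_{il}(u)$ of $T_{jl}$ has $u\notin V_i$, so it is also a term of $F_{il}$. It follows that $\sum_{j\neq l}T_{jl}\leq F$.

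\medskip\noindent\emph{Claim 2.}
$\displaystyle (r-1)(2rk-n)\leq\sum_{j\neq l}(2F_{jl}-T_{jl})-(r-1)|Z|+o(1)F.$

\medskip\noindent\emph{Proof of Claim 2.}
Choose $u\in V_j$ and $v\in V_l$ uniformly and independently, where $j\neq l$. If $u\in C_i(v)$ for some $i\neq l$, then $uv$ has colour $i$. If $v\in C_l(u)$, then $uv$ has colour $l$. These $r$ events are therefore mutually exclusive, and adding their probabilities gives
\[
\frac{k-F_{jl}}{m_j}+\frac{T_{jl}}{m_j}+\frac{k-F_{lj}}{m_l}\leq 1.
\]
Summing over all ordered pairs, we find that
\begin{equation}\label{count}
2(r-1)k\sum_j\frac 1{m_j}-r(r-1)\leq\sum_{j\neq l}\frac{2F_{jl}-T_{jl}}{m_j}.
\end{equation}
Since $\sum_j 1/m_j\geq r^2/M$ and $M\leq 2rk$, the left-hand side of (\ref{count}) is at least
\[
\frac{r(r-1)(2rk-M)}{M}\geq\frac{(r-1)(2rk-M)}{2k}.
\]
On the right-hand side we have $2k/m_j=1+o(1)$. Multiplying by $2k$, and using $\sum_{j\neq l} T_{jl}\leq F$ and $M=n-|Z|$, we obtain the claim.

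\medskip
The right-hand side of Claim 2 is a sum of contributions from individual vertices. We shall show that a vertex $u$ contributes at most $(1+6\epsilon)Q(u)$.

Suppose first that $u\in V_j$. Its contribution to $F$ is
\[
\phi(u)=\sum_{i\neq j}\ \sum_{l\neq i}y_{il}(u),
\]
and its contribution to the sum of the $T$s is $\phi(u)-\sum_{i\neq j}y_{ij}(u)$. Its total contribution is therefore
\[
\phi(u)+\sum_{i\neq j}y_{ij}(u)+o(1)\phi(u)\leq(1+o(1))\sum_{i\neq j}s_{ij}(u).
\]
By Lemma \ref{structure}(b), each of the $r$ terms of $s_{ji}(u)$ is at least $1/2-2\epsilon$. Hence
\[
Q(u)\geq\frac 2r\sum_{i\neq j}s_{ij}(u)s_{ji}(u)\geq(1-4\epsilon)\sum_{i\neq j}s_{ij}(u).
\]
As $1/(1-4\epsilon)\leq 1+5\epsilon$, the required bound holds when $k$ is large.

Now suppose that $u\in Z$. Then every entry of $y(u)$ contributes to $F$, and none contributes to any $T_{jl}$. Including its share of $-(r-1)|Z|$, the vertex $u$ contributes $g(y(u))+o(1)$. By Lemma \ref{structure}(a) and (c), the profile $y(u)$ is within $o(1)$ of a point to which Lemma \ref{polytope} applies. Since $g$ and $Q$ are fixed polynomials, the contribution is at most $(1+\epsilon)Q(u)-\theta+o(1)$. This is less than $(1+6\epsilon)Q(u)$ when $k$ is large.

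Combining these estimates with the two claims gives
\[
2rk-n\leq(1+6\epsilon)r^2<r^2+1.
\]
The left-hand side is an integer, so $n\geq 2rk-r^2$.
\end{proof}

\section{The proofs of the auxiliary lemmas}\label{aux}

It remains to prove Lemmas \ref{structure} and \ref{polytope}.

\subsection{The proof of Lemma \ref{structure}}

We begin by finding a rough partition. The tool is linear programming duality. We do not claim its use for this problem as new, since to our knowledge it also underlies the two-colour argument in \cite{BHW}.

\begin{lemma}\label{rough}
There is a partition $V=U_1\cup\dots\cup U_r$ such that $|U_i|=(2+o(1))k$ and $|C_i(v)\setminus U_i|=o(k)$ for all $i$ and $v$.
\end{lemma}

\begin{proof}
Let $b=\lceil\sqrt k\rceil$, and let $\mathcal M$ be the set of probability measures on $V$ that give every vertex mass at most $1/b$. This set is non-empty, convex and compact. Define
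\[
\delta_i=\max_{\mu\in\mathcal M}\ \min_{v\in V}\mu(C_i(v)),
\]
and let $\mu_i$ attain the maximum. The uniform measure shows that $\delta_i>0$.

If $i\neq j$, choose $u$ according to $\mu_i$ and, independently, $v$ according to $\mu_j$. The events $u\in C_i(v)$ and $v\in C_j(u)$ have probabilities at least $\delta_i$ and $\delta_j$, and both can occur only if $u=v$. Thus $\delta_i+\delta_j\leq 1+1/b$, and so
\begin{equation}\label{pairs}
\frac1{\delta_i}+\frac1{\delta_j}\geq\frac4{\delta_i+\delta_j}\geq 4-o(1).
\end{equation}

By the minimax theorem, there is a distribution of a random vertex $v$ for which the function $x_i(u)=\mathbb P[u\in C_i(v)]$ satisfies
\[
\sum_u\mu(u)x_i(u)\leq\delta_i\qquad\text{for every }\mu\in\mathcal M.
\]
In particular, fewer than $b$ vertices have $x_i(u)>\delta_i$. Let $\tau=k^{-1/4}$ and $W_i=\{u:x_i(u)\geq\tau\}$. Then
\[
k=\sum_u x_i(u)\leq\tau n+b+\delta_i|W_i|,
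\]
which shows that $|W_i|\geq(1-o(1))k/\delta_i$.

For $i\neq j$, it follows from (\ref{meet}) that $\sum_{u\in C_i(v)}x_j(u)\leq 1$ for every $v$, and hence that $\sum_u x_i(u)x_j(u)\leq 1$. Consequently,
\begin{equation}\label{small}
|C_i(v)\cap W_j|\leq k^{1/4}\qquad\text{and}\qquad|W_i\cap W_j|\leq k^{1/2}.
\end{equation}
The second inequality gives $\sum_i|W_i|\leq n+o(k)\leq 2rk+o(k)$, so $\sum_i1/\delta_i\leq 2r+o(1)$. Comparing this with the sum of (\ref{pairs}) over all pairs, we see that $1/\delta_i+1/\delta_j=4+o(1)$ for every pair. Since $r\geq 3$, this forces $1/\delta_i=2+o(1)$ for every $i$.

It follows that $|W_i|=(2+o(1))k$, and that all but $o(k)$ vertices belong to exactly one of the $W_i$. Place each such vertex in the corresponding $U_i$, and distribute the other vertices arbitrarily. The first inequality in (\ref{small}) then shows that $|C_i(v)\setminus U_i|=o(k)$.
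\end{proof}

\begin{proof}[Proof of Lemma \ref{structure}]
Let $U_1,\dots,U_r$ be as in Lemma \ref{rough}, and let $y'(u)$ be the profile of $u$ with respect to these sets.

Fix $u$ and $l$. At least $k-o(k)$ vertices $v\in U_l\setminus\{u\}$ belong to $C_l(u)$. For these, $uv$ has colour $l$, so $u\notin C_i(v)$ for all $i\neq l$. For any other $v\neq u$, there is at most one $i$ with $u\in C_i(v)$. Therefore
\begin{equation}\label{column}
\sum_{i\neq l}y'_{il}(u)\leq\frac{|U_l|-k+o(k)+r}{|U_l|}=\frac12+o(1).
\end{equation}
Thus $y'(u)$ is within $o(1)$ of $P$.

Lemma \ref{rough} also implies that $\sum_{u\notin U_i}y'_{il}(u)=o(k)$ whenever $i\neq l$. It follows that, for $j\neq l$,
\[
\sum_{u\in U_j}\Bigl(\frac12-y'_{jl}(u)\Bigr)=\frac{|U_j|}2-k+o(k)=o(k).
\]
By (\ref{column}), every term of this sum is at least $-o(1)$, so the sum of the absolute values of the terms is also $o(k)$. Putting these estimates together, we obtain
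\begin{equation}\label{close}
\sum_{u\in U_j}\|y'(u)-e^j\|=o(k).
\end{equation}

Now define
\[
V_j=\{u\in V:\|y'(u)-e^j\|\leq\epsilon\},
\]
and let $Z$ consist of the remaining vertices. The sets $V_j$ are disjoint, because $\|e^i-e^j\|=1/2$ when $i\neq j$. By (\ref{close}), all but $o(k)$ vertices of $U_j$ lie in $V_j$. Since the $U_j$ partition $V$, it follows that $|U_j\triangle V_j|=o(k)$ for each $j$. Hence $|V_j|=(2+o(1))k$, and the profile $y(u)$ with respect to $V_1,\dots,V_r$ is within $o(1)$ of $y'(u)$ for every $u$. This proves (a), (b) and (c).
\end{proof}

\subsection{The proof of Lemma \ref{polytope}}

The main step is an inequality that holds on the whole of $P$.

\begin{lemma}\label{Qg}
For every $y\in P$ we have $Q(y)\geq g(y)$.
\end{lemma}

\begin{proof}
Define a random partial function $f$ from $[r]$ to $[r]$ as follows. Independently for each $l$, let $f(l)=i$ with probability $2y_{il}$ for each $i\neq l$, and leave $f(l)$ undefined with the remaining probability. Let $D$ be the size of the domain of $f$, let $A_i=|f^{-1}(i)|$, and for $i\neq j$ let
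\[
R_{ij}=A_i+\mathbf 1[f(j)=i].
\]
Then $g(y)=\mathbb E D-(r-1)$ and $\mathbb E R_{ij}=2s_{ij}(y)$.

The events $f(l)=i$ and $f(l')=j$ are independent if $l\neq l'$ and mutually exclusive if $l=l'$. Expanding the product, we deduce that $\mathbb E[R_{ij}R_{ji}]\leq 4s_{ij}(y)s_{ji}(y)$, and hence that
\[
2rQ(y)\geq\mathbb E\sum_{i<j}R_{ij}R_{ji}.
\]
So it is enough to prove that every outcome satisfies
\begin{equation}\label{function}
\sum_{i<j}R_{ij}R_{ji}\geq 2r(D-r+1).
\end{equation}

This is clear if $D<r$, so suppose that $f$ is defined everywhere. Let $t$ be the number of pairs $i<j$ with $f(i)=j$ and $f(j)=i$. Since $\sum_j A_j=r$, we have
\[
\sum_{i<j}R_{ij}R_{ji}=\sum_{i<j}A_iA_j+r+t.
\]
As $f$ has no fixed point, it takes at least two values. If it takes exactly two values $i$ and $j$, then $f(i)=j$ and $f(j)=i$, so $t=1$, and also $A_iA_j\geq r-1$. If it takes at least three values, then $r-A_i\geq 2$ for every $i$, so
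\[
\sum_{i<j}A_iA_j=\frac12\sum_i A_i(r-A_i)\geq r.
\]
In both cases (\ref{function}) holds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{polytope}]
By Lemma \ref{Qg}, the continuous function $(1+\epsilon)Q-g$ is at least $\epsilon Q\geq 0$ on $P$. If it vanishes at $y$, then $Q(y)=0$ and $g(y)=0$. The first equation implies that there is at most one $j$ for which some entry $y_{jl}$ is non-zero. There are $r-1$ such entries and each is at most $1/2$, so the second equation implies that $y=e^j$.

Thus, $(1+\epsilon)Q-g$ is positive on the compact set of points of $P$ at distance at least $\epsilon/2$ from every $e^j$. We take $\theta$ to be its minimum on that set.
\end{proof}

\appendix
\section{Appendix}

For $r=4$, Lemma \ref{build} gives the exact value only when $k$ is odd. The following construction works for both parities.

\begin{lemma}\label{four}
If $k\geq 4$, then $n_4(k)\leq 8k-16$.
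\end{lemma}

\begin{proof}
Let $A=\mathbb Z_2\times\mathbb Z_{k-2}$, let $\gamma=(1,0)$ and let $H=\{0,\gamma\}$. The involution $x\mapsto\gamma-x$ preserves $H$ and has no fixed point. Choose a set $S$ containing one element from each of its orbits in $A\setminus H$, so that $|S|=k-3$.

Consider the tournament on $[4]$ in which $1\to2\to3\to1$ and $4$ beats the other three vertices. For $i\neq j$, let $a_{ij}=\gamma$ if $i\to j$, and let $a_{ij}=0$ otherwise. Then $a_{ij}+a_{ji}=\gamma$. Moreover, for each pair $\{i,j\}$, the two values of $a_{li}-a_{lj}$ with $l\notin\{i,j\}$ are $0$ and $\gamma$ in some order. By cyclic symmetry it is enough to check this for the pairs $\{1,2\}$ and $\{1,4\}$. For the first pair, $l=3$ gives $\gamma$ and $l=4$ gives $0$. For the second, $l=3$ gives $\gamma$ and $l=2$ gives $0$.

The vertex set is $[4]\times A$, which has size $8k-16$. Edges inside $\{i\}\times A$ get colour $i$. For an edge joining $(i,x)$ to $(j,y)$ with $i\neq j$, let $d=x-y+a_{ij}$. Interchanging the endpoints replaces $d$ by $\gamma-d$. Give the edge colour $i$ if $d\in S$, and colour $j$ if $\gamma-d\in S$. Otherwise $x-y\in H$, and we give it the unique colour $l\notin\{i,j\}$ for which $x-y=a_{li}-a_{lj}$.

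For every $i\in[4]$ and $t\in A$, the set
\[
\bigl(\{i\}\times(t+S)\bigr)\cup\{(j,t+a_{ij}):j\neq i\}
\]
is a clique of colour $i$ with $k$ vertices. As $t$ varies, these cliques cover all the vertices.
\end{proof}

\end{document}
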